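\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ep}{\epsilon}

\title{Condensation of the Grand Canonical Multiverse\\ and the Small Cosmological Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ben-Dayan, Hadad and Michaelis treated the Multiverse as a thermal gas of de Sitter universes and obtained an exponentially small Cosmological Constant (CC). Their small quantity is an unnormalized sum, and a typical member of their gas has a planckian CC. We give a model of a growing gas, including the Gibbons--Hawking entropy, in which the CC itself is exponentially small. The gas accumulates energy until one universe crosses a free energy barrier and absorbs all of it. We prove that at low temperature $T$, with probability tending to one, a single universe remains, and that its CC is $\Lambda_*/\xi^2$ with $\xi$ asymptotically a unit exponential random variable. Up to a subleading prefactor $\Lambda_*=M_{pl}^4\exp[-(M_{pl}/T-\ep_0/M_{pl})^2]$, where $\ep_0$ is the energy of the smallest universe. The normalized average is exponentially small as well. No anthropic weight, gap in the spectrum of CCs, or exponentially small input is used. The observed CC corresponds to $T\approx0.026\,M_{pl}$.
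\end{abstract}

\section{Introduction}

Many inflationary potentials have a region where inflation reproduces itself. New universes then keep appearing, possibly with different vacuum energies \cite{Vilenkin,Guth}. Such a Multiverse invites a statistical explanation of the observed Cosmological Constant (CC), $\Lambda_{obs}\approx10^{-120}M_{pl}^4$. The best known explanation is anthropic \cite{Weinberg,BP}, and it needs a rule for counting observers.

Ben-Dayan, Hadad and Michaelis \cite{BHM} proposed to use ordinary statistical physics instead. They regard each de Sitter (dS) universe as a particle, whose energy $\ep$ is the vacuum energy inside its horizon, and couple the particles to a bath at temperature $T=1/\beta$. They find $\langle\Lambda\rangle\simeq\sum_s\Lambda_se^{-\beta\ep_s}$, which equals $\Lambda_{obs}$ for $T\sim(0.01\text{--}0.1)M_{pl}$. The attraction of the proposal is that a moderate ratio $M_{pl}/T$ generates the whole hierarchy.

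Two difficulties remain. First, the sum is not divided by the number of universes. It is small because the gas is almost always empty, and a universe that is present has a planckian CC. Second, a dS universe has $e^{S}$ states, where $S$ is the Gibbons--Hawking entropy \cite{GH}. With this degeneracy the sum diverges at every temperature.

Other non-anthropic approaches use the entropy, but do not get a non-zero scale out of it. The weight $e^S$ is infinitely peaked at $\Lambda=0$ \cite{Hawking84,Coleman,HM}. In a landscape of $\mathcal N$ vacua it selects the lowest positive level, $\Lambda\sim M_{pl}^4/\mathcal N$, so the value is inherited from the spectrum \cite{LV}. Membrane models favor $\Lambda\to0$ \cite{KW,LPP}. So does the recent entropic master equation of \cite{Addazi}, where the present value is attributed to the time elapsed. Slow relaxation stops within one step of zero and needs a very small step \cite{Abbott,ST}. In holographic cosmology the CC is fixed by the size of a region, which is an initial condition \cite{Banks,ABF}.

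In this paper we remove both difficulties. The entropy makes the gas of \cite{BHM} metastable. Eternal inflation feeds energy into the gas until one universe becomes large enough to grow without help from fluctuations. That universe absorbs everything else, and inflation stops. Since the nucleation is exponentially rare, the energy collected beforehand is exponentially large. The survivor therefore has an exponentially small CC. For a class of kinetics specified below we prove that, as $T\to0$,
\be\label{main}
\Pr(\Lambda\le x\Lambda_*)\to e^{-1/\sqrt x},\qquad
\ln\frac{\Lambda_*}{M_{pl}^4}=-\Big(\frac{M_{pl}}{T}-\frac{\ep_0}{M_{pl}}\Big)^2+o\Big(\frac{M_{pl}}T\Big).
\ee
This is a normalized distribution for the CC of the only universe left. As far as we know, it is the first derivation of a finite, exponentially small CC from an entropy-weighted ensemble whose spectrum accumulates at $\Lambda=0$. Like the result of \cite{BHM}, it concerns a statistical model. We do not derive the model from a theory of quantum gravity.

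Several ingredients are borrowed. The instability is the dS counterpart of black hole formation in a heat bath \cite{Hawking76}, and our barrier is that of Gross, Perry and Yaffe \cite{GPY}. The nucleation rate has the Becker--D\"oring form \cite{BD}, and the metastability of stochastic cluster models is analyzed in \cite{HY}. Explosive growth under superlinear rates is known from mass transport models \cite{WE}. A universe that absorbs others appears, with a different purpose, in \cite{AW}. What we add is the mechanism by which the nucleation rate sets the CC, and its proof.

Section~\ref{sec:ass} lists the assumptions. Section~\ref{sec:model} explains why equilibrium is not enough, computes the nucleation rate and bounds the average CC. Section~\ref{sec:law} proves \eqref{main}, and section~\ref{sec:disc} discusses the result.

\section{Assumptions about the Multiverse}\label{sec:ass}

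We set the reduced Planck mass to one. The notation $X\asymp Y$ means that $X/Y$ lies between two positive constants. These constants, and those written $c$ and $C$, do not depend on $\beta$, on the level $j$, or on the rate $\nu$ introduced below.

\begin{enumerate}
\item \emph{Universes.} As in \cite{BHM}, a universe is a static patch with vacuum energy density $\Lambda>0$ and radius $\sqrt{3/\Lambda}$, and energies add. Its energy is $\ep=4\pi\sqrt{3/\Lambda}$, so
\be\label{eos}
\Lambda=\frac{48\pi^2}{\ep^2},\qquad S=\frac{24\pi^2}{\Lambda}=\frac{\ep^2}2 .
\ee

\item \emph{States.} Energy is exchanged in units $\delta$. We group the states into levels $\ep_j=(m+j)\delta$, $j\ge0$, where $m\ge1$ is an integer. Level $j$ contains $g_j=f_je^{\ep_j^2/2}$ states, with $f_j\asymp\ep_j^\gamma$ for some real $\gamma$. Its thermal weight is
\be\label{w}
w_j=g_je^{-\beta\ep_j}=f_j\exp\Big[\tfrac12(\ep_j-\beta)^2-\tfrac12\beta^2\Big].
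\ee
There are $n_j$ universes at level $j$, and $N=\sum_jn_j$. A universe with $j\ge1$ is called excited.

\item \emph{Bath.} The bath holds a finite number $B\ge0$ of units and has $e^{\beta\delta B}$ states. It therefore stays at temperature $T$ until it is empty. The total energy is $E=\delta B+\sum_jn_j\ep_j$.

\item \emph{Exchange.} A universe at level $j$ absorbs a unit at rate $a_j$, provided $B\ge1$. If $j\ge1$, it emits a unit at rate $b_j$. The rates obey detailed balance, and the faster rate of each pair scales like the horizon area:
\be\label{db}
a_jw_j=b_{j+1}w_{j+1},
\ee
\be\label{area}
\nu_j\equiv\max(a_j,b_{j+1})\asymp\nu\,(j+1)^2 .
\ee

\item \emph{Creation and annihilation.} Each universe creates a new one at level $0$ at rate $\lambda$, provided the bath can supply the $m$ units. Each universe at level $0$ is annihilated at rate $\sigma$, provided $N\ge2$, and returns $m$ units to the bath.

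\item \emph{Eternal inflation.} The universes at level $0$, which have the largest CC, are in the eternally inflating regime. Each adds one unit to the bath at rate $p$. No other process changes $E$.

\item \emph{Initial state.} We start from a fixed finite bath and a fixed number $N\ge1$ of universes, all at level $0$. One universe and an empty bath will do.
\end{enumerate}

\subsection{Comments on the assumptions}

\begin{enumerate}
\item The assumptions define a continuous time Markov chain. It is well defined at all times, since $E$ grows at a rate at most proportional to $E$, and finitely many states have bounded $E$.

\item The factor $f_j$ contains the density of allowed CCs and any logarithmic correction to $S$. The two spectra of \cite{BHM}, flat in $\Lambda^{1/4}$ and equally spaced in area \cite{XS}, give $\gamma=-3/2$ and $\gamma=1$. Any density that is smooth and positive at $\Lambda=0$ gives $\gamma=-3$. A shift of the bare vacuum energy that preserves this property changes $f_j$ only by bounded factors.

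\item The bath has a Hagedorn spectrum. A revised version of \cite{BHM} already suggests identifying $T$ with a Hagedorn temperature.

\item Ref.~\cite{BHM} supposes that universes can change their CC and be created, and leaves the dynamics open. Assumptions 4--6 are our choice of dynamics. Conditions \eqref{db} and \eqref{area} include Metropolis and heat bath rates with a fixed attempt frequency per unit area.
\end{enumerate}

\section{A model of the growing Multiverse}\label{sec:model}

\subsection{Thermodynamic equilibrium}

Let us first see what equilibrium can give. In the dilute regime of \cite{BHM} the occupation numbers are $\bar n_s\simeq e^{-\beta(\ep_s-\mu)}$, where $\mu$ is the chemical potential. The small quantity found there is $\sum_s\Lambda_s\bar n_s$. The CC per universe is
\be
\bar\Lambda=\frac{\sum_s\Lambda_s\bar n_s}{\sum_s\bar n_s},\qquad
\frac{d\bar\Lambda}{d\beta}=-\mathrm{Cov}(\Lambda,\ep)\ge0 ,
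\ee
where the inequality holds because $\Lambda$ decreases with $\ep$. Cooling thus raises the CC, whatever the spectrum. Take for instance the quantized spectrum $\ep_n=\sqrt{2\pi\chi(2n+1)}$ of \cite{BHM}, with $\chi=1$ and $\beta=100$. The first excited level is suppressed by about $e^{-183}$, so practically every universe has the largest allowed CC.

With the entropy included, $\sum_jw_j$ diverges for every $\beta$, and the grand potential does not exist. An equilibrium does exist at fixed $E$. For $p=0$ our chain is reversible with respect to the weight
\be\label{pi}
\pi=(N-1)!\;e^{\beta\mu N}e^{\beta\delta B}\prod_j\frac{g_j^{\,n_j}}{n_j!},\qquad e^{\beta\mu}=\frac{\lambda}{\sigma w_0}.
\ee
Indeed, an absorption multiplies $\pi$ by $w_{j+1}n_j/[w_j(n_{j+1}+1)]$, and a creation multiplies it by $\lambda N/[\sigma(n_0+1)]$. Each factor is the ratio of the forward rate to the backward rate. The factor $(N-1)!$ reflects that universes are born from existing ones. The growth condition $\lambda>\sigma$ says that $\mu$ exceeds the free energy $\ep_0-T\ln g_0$ of the smallest universe, in line with the role of $\mu$ as a threshold in \cite{BHM}.

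At fixed $E$, however, every universe has $\Lambda\ge48\pi^2/E^2$. The observed CC needs $E\gtrsim10^{61}$, and imposing this by hand would restate the problem. We shall show that the growing Multiverse produces such an energy and then stops growing.

\subsection{The nucleation rate}

The weight \eqref{w} has a minimum near $\ep=\beta$. Below it a universe tends to shrink, and above it a universe tends to grow. Assume $\beta>\ep_0$. Let $j_*$ be the last level with $\ep_{j}\le\beta$, and let $K$ be the first level with $\ep_K\ge2\beta$.

Consider a single universe whose bath never runs out. We call its level the free chain. Define
\be\label{J}
r_j=\frac1{a_jw_j},\qquad R_j=\sum_{i<j}r_i,\qquad \phi_j=\frac{R_j}{R_K},\qquad
J=a_0\phi_1=\frac{1}{w_0R_K}.
\ee
By \eqref{db},
\be\label{harm}
a_j(\phi_{j+1}-\phi_j)=b_j(\phi_j-\phi_{j-1}),\qquad 1\le j<K .
\ee
Hence $\phi_j$ is the probability that the free chain started at $j$ reaches $K$ before $0$. Call an excursion from level $0$ successful if it reaches $K$. Then $J$ is the rate at which a universe at level $0$ starts successful excursions. Keeping only the term $r_{j_*}$ in $R_K$ gives
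\be\label{Jup}
J\le a_{j_*}\frac{f_{j_*}}{f_0}\,e^{\delta^2/2}\,e^{-(\beta-\ep_0)^2/2}.
\ee
So far we have not used the area law \eqref{area}. With it we can say more.

\begin{lemma}\label{lem}
Assume \eqref{db} and \eqref{area}, and let $\beta$ be large.
\begin{enumerate}
\item[(i)] $J\asymp\nu\beta^{2+\gamma}e^{-(\beta-\ep_0)^2/2}$.
\item[(ii)] $a_0\le C\nu e^{-\delta\beta}$. For $1\le j<K$, $b_j\ge c\nu e^{-\delta\beta}$. For $j\ge K$, $a_j=\nu_j$ and $b_j\le C\nu j^2e^{-\delta(\ep_j-\beta)}$.
\item[(iii)] Condition the free chain started at $1$ on reaching $K$ before $0$. Except with probability $C(\nu^{-1/2}+e^{-\delta\beta})$, it never steps down after reaching $K$, and it reaches infinity within a time $\nu^{-1/2}$ of its start.
\end{enumerate}
\end{lemma}

\begin{proof}
Equations \eqref{db} and \eqref{area} give $a_jw_j=b_{j+1}w_{j+1}=\nu_j\min(w_j,w_{j+1})$. Equation \eqref{w} gives $w_j/w_{j-1}\asymp e^{\delta(\ep_j-\beta)}$. Together these prove (ii).

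Suppose that $i\le j\le j_*$ or that $i\ge j>j_*$, and put $l=|i-j|$. Then $|\ep_i-\beta|=|\ep_j-\beta|+\delta l$, and the two energies differ by a factor of at most $1+l$. Therefore
\be
w_j/w_i\le C(1+l)^{|\gamma|}e^{-\delta^2l^2/2}.
\ee
We insert this in $r_i=1/[\nu_i\min(w_i,w_{i+1})]$ and use $(j+1)/(i+1)\le1+l$. Since $\sum_l(2+l)^{2+|\gamma|}e^{-\delta^2l^2/2}$ converges,
\be\label{res}
w_jR_j\le\frac{C}{\nu(j+1)^2}\quad(j\le j_*),\qquad
w_j\sum_{i\ge j}r_i\le\frac{C}{\nu(j+1)^2}\quad(j>j_*).
\ee
Now $w_{j_*}\asymp w_{j_*+1}\asymp\beta^\gamma e^{-\beta^2/2}$, so $r_{j_*}\asymp1/(\nu\beta^2w_{j_*})$. By \eqref{res}, the remaining terms of $R_K$ add up to at most $Cr_{j_*}$. This proves (i).

For the free chain started at $1$ and stopped at $0$ or $K$, the mean time spent at $j$ is the Green function $w_jR_1(R_K-R_j)/R_K$. Conditioning on success multiplies it by $\phi_j/\phi_1$. The conditional mean time to reach $K$ is thus
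\be
\sum_{j=1}^{K-1}\frac{w_jR_j(R_K-R_j)}{R_K}\le\sum_{j=1}^{K-1}w_j\min(R_j,R_K-R_j)\le\frac C\nu ,
\ee
again by \eqref{res}. From $K$ on, the probability of ever stepping down is at most $\sum_{j\ge K}b_j/a_j\le Ce^{-\delta\beta}$. If there is no such step, the mean time to reach infinity is at most $\sum_{j\ge K}1/\nu_j\le C/\nu$. Markov's inequality gives (iii).
\end{proof}

\subsection{The average CC}

We say that the Multiverse is \emph{condensed} when it consists of one universe, at a level $j\ge K$, and the bath is empty. Let $t_f$ be the first time this happens, and let $E_f$ be the energy at that time. The remaining universe holds all the energy, so its CC is
\be
\Lambda_f=\frac{48\pi^2}{E_f^2}.
\ee
The following bound needs neither a limit nor the area law.

\begin{theorem}\label{thm1}
Let $\beta>\ep_0$ and $\lambda,\sigma,p>0$, and let $a_j,b_j$ be any positive rates that obey detailed balance \eqref{db}. Then for every $x>0$
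\be\label{tail}
\Pr(t_f<\infty,\ \Lambda_f\ge x)\le\frac{J}{p\delta}\sqrt{\frac{48\pi^2}{x}},
\qquad\text{and}\qquad
\big\langle\Lambda_f\,\mathbf 1_{t_f<\infty}\big\rangle\le\frac{48\pi^2J}{p\delta\beta}.
\ee
\end{theorem}

\begin{proof}
Let $t_K$ be the first time some universe reaches level $K$. Up to that time put $\Phi=\sum_jn_j\phi_j$. Creation and annihilation leave $\Phi$ unchanged, because $\phi_0=0$. By \eqref{harm}, an excited universe contributes no drift to $\Phi$ when $B\ge1$, and a negative drift when $B=0$. A universe at level $0$ contributes at most $a_0\phi_1=J$. The drift of $\Phi$ is therefore at most $Jn_0$, while the drift of $E$ is exactly $p\delta n_0$. Hence $\Phi-JE/(p\delta)$, stopped at $t_K$, is a supermartingale.

Take $y\ge E(0)$, and stop also at the first time $t_y$ at which $E>y$. Only finitely many states are then visited. We have $\Phi(0)=0$, $\Phi(t_K)\ge1$ and $E(0)\ge\delta$, so optional stopping gives
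\be
\Pr(t_K<t_y)\le\frac{J}{p\delta}\,\big(y+\delta-E(0)\big)\le\frac{Jy}{p\delta}.
\ee
The energy never decreases, and $t_K\le t_f$. It follows that $\Pr(t_f<\infty,\,E_f\le y)\le Jy/(p\delta)$, which also holds trivially for $y<E(0)$. This is the first claim. Since $E_f\ge2\beta$,
\be
\big\langle E_f^{-2}\mathbf 1_{t_f<\infty}\big\rangle=\int_{2\beta}^\infty\frac{2\,dy}{y^3}\Pr(t_f<\infty,\,E_f\le y)\le\frac{J}{p\delta\beta},
\ee
which is the second.
\end{proof}

By \eqref{Jup}, a condensed Multiverse with a large CC is exponentially unlikely, unless the rate $a_{j_*}/p$ is itself exponentially large. The reason is that the same universes supply the energy and make the nucleation attempts, so their number drops out of the comparison. It remains to show that condensation really takes place.

\section{Distribution of the CC}\label{sec:law}

We consider a Multiverse that grows, and in which inflation supplies more energy than the new universes consume:
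\be\label{grow}
H\equiv\lambda-\sigma>0,\qquad\kappa\equiv p-mH>0 .
\ee
We also take energy exchange to be faster than reproduction, as a thermal description requires. The limit we study is
\be\label{limit}
\beta\to\infty,\qquad\nu\to\infty,\qquad\ln\nu=o(\beta),
\ee
with all other parameters fixed. The rate $\nu$ may grow arbitrarily slowly.

\begin{theorem}\label{thm2}
Under assumptions 1--7 and \eqref{grow}, in the limit \eqref{limit}, $\Pr(t_f<\infty)\to1$ and
\be\label{law}
\Pr(\Lambda_f\le x\Lambda_*)\to e^{-1/\sqrt x}\qquad\text{for every }x>0,
\ee
where
\be\label{Lstar}
\Lambda_*=48\pi^2\Big(\frac{\sigma J}{\lambda p\delta}\Big)^2\asymp\nu^2\beta^{4+2\gamma}\,e^{-(\beta-\ep_0)^2}.
\ee
With probability tending to one, the condensed state reached at $t_f$ has a mean lifetime of at least $\exp[(1-o(1))\,\delta E_f]$.
\end{theorem}

\begin{proof}
Put $\alpha=\sqrt{a_0}$. Lemma~\ref{lem}(ii) and $K\asymp\beta$ give
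\be\label{small}
\nu K^2\alpha\to0 .
\ee
We fix a small $\eta>0$, take the limit \eqref{limit}, and finally let $\eta\to0$. Constants in $O(\eta)$ depend only on the fixed parameters.

\medskip\noindent\emph{Step 1: construction.}
Introduce the clocks $u=\int_0^tn_0\,dt'$ and $v=\int_0^tN\,dt'$. We build the chain from independent Poisson processes, by the usual random time change \cite{EK}. Energy injections, annihilations and excitations from level $0$ occur at the points of $\Pi_p(u)$, $\Pi_\sigma(u)$ and $\Pi_a(u)$, whose rates are $p$, $\sigma$ and $a_0$. Creations occur at the points of $\Pi_\lambda(v)$, whose rate is $\lambda$. An event forbidden by the state of the bath, or by $N=1$, is discarded.

Each point of $\Pi_a$ carries an independent path of the free chain, started at $1$ and stopped at $0$. The excited universe follows this path in real time. If one of its absorptions is forbidden, it continues with fresh randomness. The points whose paths are successful form a Poisson process of rate $J$. The first two of them lie at
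\be
U=\xi/J,\qquad U'=(\xi+\xi')/J,
\ee
where $\xi$ and $\xi'$ are independent unit exponential variables.

\medskip\noindent\emph{Step 2: growth without excitations.}
For the moment discard all points of $\Pi_a$, so that $v=u$. Let $\bar N$ be driven by the same points as $N$, but with no creation ever discarded. Then $N\le\bar N$. The process $\bar N$ is a random walk reflected at $1$, with drift $H>0$, so $\bar N/u\to H$ almost surely. Also $E/(\delta u)\to p$. As $B=E/\delta-mN$, we find $\liminf B/u\ge\kappa>0$. Only finitely many creations are therefore discarded. Hence $N\to\infty$, only finitely many annihilations are discarded, and $N/u\to H$ almost surely. Nothing in this step depends on $\beta$ or $\nu$.

\medskip\noindent\emph{Step 3: growth until nucleation.}
Restore the excitations. We can choose a large constant $L$, with $E(0)/\delta\le\eta L$, such that the following hold together with probability at least $1-2\eta-o(1)$.
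\begin{enumerate}
\item[(a)] $\Pi_a(L)=0$, and $|N-HL|\le\eta L$ at $u=L$.
\item[(b)] $|\Pi_q(s)-qs|\le\eta s$ for all $s\ge L$ and $q=p,\sigma,\lambda$.
\item[(c)] $\Pi_a(s)\le\alpha s$ for all $s>0$.
\item[(d)] The first successful path behaves as in Lemma~\ref{lem}(iii).
\item[(e)] $U'>(1+\eta)U$ and $U\ge2J^{-1/2}$.
\end{enumerate}
Here (a) follows from Step 2 and $a_0\to0$, and (b) is the strong law of large numbers. For (c), $\Pi_a(s)/s$ is a reverse martingale of mean $a_0$, so Doob's inequality bounds the probability of failure by $a_0/\alpha=\alpha$. For (e), $\Pr(\xi'\le\eta\xi)\le\eta$ and $J\to0$. We work on the event (a)--(e).

Let $\tau$ be the first time some universe has a level $j\ge K$ with $j\delta\ge\kappa E/(2p)$. This is a stopping time of the chain. Follow the process from $u=L$ until the first of three events: the time $\tau$ is reached, $u$ reaches $(1+\eta)U$, or one of the inequalities
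\be\label{boot}
n_0\ge Hu/2,\qquad B\ge\kappa u/4
\ee
fails. For large $L$, \eqref{boot} ensures that nothing is discarded before then, so all excited universes follow their free paths. By (c) there are at most $\alpha u$ of them. By (e) at most one reaches level $K$, and its level is at most $K+\kappa E/(2p\delta)+1$. Moreover $1\le dv/du=N/n_0\le1+2\alpha/H$. Using (a), (b) and \eqref{small}, we obtain, up to and including the stopping moment,
\be\label{lln}
N=(H+O(\eta))u,\qquad n_0=(H+O(\eta))u,\qquad E=\delta\,(p+O(\eta))u,
\ee
and
\be
B=\frac E\delta-mN-\sum_jjn_j\ge\Big(p-mH-\frac\kappa2-K\alpha-O(\eta)\Big)u=\Big(\frac\kappa2-O(\eta)\Big)u .
\ee
For small $\eta$ these estimates are strictly stronger than \eqref{boot}, so \eqref{boot} does not fail.

The clock consequently obeys $Hu/2\le du/dt\le2Hu$, and it reaches $U$ in finite time. By (d), the path that starts there passes every level within a time $\nu^{-1/2}$. During that time $u$ grows by a factor of at most $e^{2H/\sqrt\nu}<1+\eta$. Thus $\tau$ is the first of the three events, and $U\le u(\tau)\le(1+\eta)U$.

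Put $V=E(\tau)/(p\delta)$, so that $V=(1+O(\eta))\,\xi/J$. The state at $\tau$ has these properties:
\begin{itemize}
\item $V\ge J^{-1/2}\ge e^{c\beta^2}$ and $N=(H+O(\eta))V$.
\item One universe, the giant, has a level of at least $\kappa V/2$.
\item All other universes are below level $K$, and at most $2\alpha V$ of them are excited.
\end{itemize}

\medskip\noindent\emph{Step 4: condensation.}
By the strong Markov property we may restart from any state with these properties. Call a transition unwanted if it is a creation, an absorption by a universe other than the giant, or an emission by the giant. Consider first the auxiliary chain in which unwanted transitions are switched off.

In the auxiliary chain the $N-1$ other universes evolve independently. Each descends to level $0$, injects a geometrically distributed number of units with mean $p/\sigma$, and is annihilated. The giant absorbs everything, so the chain ends in a condensed state. By Chebyshev's inequality, with probability tending to one its final energy is
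\be\label{Ef}
p\delta V+\frac{p\delta}{\sigma}HV+O(\eta)V=(1+O(\eta))\,\frac{\lambda p\delta}{\sigma}\,\frac\xi J .
\ee

The true chain can be coupled to the auxiliary one so that they agree until the first unwanted transition. The probability that one occurs before the end is at most the expected time integral of the unwanted rates along the auxiliary path. There are two contributions.

Creations and absorptions need $B\ge1$. Whenever $B\ge1$, the giant absorbs at a rate of at least $c\nu V^2$, and it absorbs at most $CV$ units on average. The mean total time with $B\ge1$ is therefore at most $C/(\nu V)$. During that time creations and absorptions by other universes have a total rate of at most
\be
\lambda N+a_0N+2\alpha V\cdot C\nu K^2\le CV,
\ee
by \eqref{small}. Their contribution is at most $C/\nu$, which tends to zero.

By Lemma~\ref{lem}(ii) and $V\ge e^{c\beta^2}$, the giant emits at a rate of at most $e^{-cV}$. The mean duration of the auxiliary chain is at most the sum of the mean lifetimes of the other universes, plus the mean time with $B\ge1$. By the same lemma this is at most
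\be
N\big(CKe^{\delta\beta}+1/\sigma\big)+C/(\nu V)\le V^2 .
\ee
The contribution of emissions is at most $V^2e^{-cV}$, which also tends to zero.

With probability tending to one, the true chain thus follows the auxiliary one to its end. It was not condensed earlier, since no universe was excited for $u\le L$, and $N\ge2$ from then until the last annihilation. So $t_f<\infty$ and $E_f$ is given by \eqref{Ef}. Letting $\eta\to0$ shows that $\Lambda_f/\Lambda_*$ converges in distribution to $\xi^{-2}$, and $\Pr(\xi^{-2}\le x)=e^{-1/\sqrt x}$. Lemma~\ref{lem}(i) gives the estimate in \eqref{Lstar}.

Finally, in a condensed state the bath is empty and level $0$ is unoccupied. The only allowed transition is an emission, whose rate is at most $C\nu E_f^2e^{-\delta(E_f-\beta)}$ by Lemma~\ref{lem}(ii). This gives the lifetime.
\end{proof}

Since $\Pr(t_f<\infty)\to1$, Theorem~\ref{thm1} now bounds a properly normalized average:
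\be\label{mean}
\langle\Lambda_f\,|\,t_f<\infty\rangle\le C\nu\beta^{1+\gamma}e^{-(\beta-\ep_0)^2/2}.
\ee
The exponent here is half of that in \eqref{Lstar}. The limit law has a heavy tail, which comes from rare early nucleations, so the average lies above the typical value. It is the typical value that should be compared with observation. According to \eqref{law}, the median is $\Lambda_*/(\ln2)^2\approx2\Lambda_*$, and $90\%$ of the probability lies between $0.11\Lambda_*$ and $380\Lambda_*$.

We can now estimate the temperature. We take the cutoff $\Lambda\le1$ used in \cite{BHM}, which gives $\ep_0=4\pi\sqrt3\approx21.8$. Write $\Lambda_*=\mathcal Ae^{-(\beta-\ep_0)^2}$. Setting $\Lambda_*=10^{-120}$ and restoring units,
\be\label{T}
\frac{M_{pl}}{T}\approx21.8+\sqrt{276+\ln\mathcal A}\quad\Longrightarrow\quad T\approx0.026\,M_{pl}\approx6\times10^{16}\ \mathrm{GeV}.
\ee
Varying $\mathcal A$ from $10^{-10}$ to $10^{20}$ keeps $T$ between $0.025M_{pl}$ and $0.027M_{pl}$. Equation \eqref{T} uses the asymptotic law at finite $\beta$, where we have not bounded the corrections numerically. The bounds \eqref{tail} hold at that $\beta$ exactly.

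\section{Discussion}\label{sec:disc}

We have studied a thermal gas of dS universes that carry their horizon entropy and are fed by eternal inflation. The gas grows until its energy is proportional to the inverse nucleation rate $1/J$. It then condenses into one universe with $\Lambda\propto J^2$.

This strengthens the conclusion of \cite{BHM} in three ways. The small quantity is now the CC of an actual universe, and we have its whole limiting distribution. The entropy is included, and it drives the effect. The suppression is exponential in $1/T^2$ rather than $1/T$, with the same exponent for every power law density of states. Since only one universe survives, it also makes no difference whether the universes in the final state are weighted by number, volume or entropy.

The CC does not run to zero, as it does with the weight $e^S$ alone, because reaching $\Lambda=0$ would take infinite energy. The giant removes the inflating universes, and with them the energy supply. The final value thus depends on a barrier crossed at $\ep\approx\beta$, and not on where the spectrum of CCs ends. The growth stage is short. By \eqref{lln}, nucleation occurs after about $\ln(1/J)$ e-foldings of the number of universes, which is roughly $140$ for the observed CC. The condensed state then lasts for a time exponential in $\delta E_f$, with $E_f\sim10^{61}$.

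The result has clear limits. The bath and the rates are postulated, and so is the ability of a very large universe to keep exchanging energy with the bath. The area law \eqref{area} is used to prove condensation, although Theorem~\ref{thm1} does not need it. As in \cite{BHM}, negative CCs are excluded from the start, and $T$ is fitted to $\Lambda_{obs}$. What the model explains is how $M_{pl}/T\approx40$ can produce $120$ orders of magnitude. Finally, the surviving universe contains only vacuum energy, so the empty universe problem \cite{Bousso} is not solved.

Two questions seem worth pursuing. One is whether a microscopic theory, such as the matrix models of \cite{ABF}, gives exchange rates of the form \eqref{area}. The other is whether part of the absorbed energy can end up as matter and radiation, so that the condensation begins a hot Big Bang.

\end{document}
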